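# A short proof that generic pairs of linear equations are not locally Sidorenko

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altman proved that a linearly generic system of two equations in $t$ variables over $\mathbb F_p$ is not locally Sidorenko. He also proved that if it is weakly locally Sidorenko, then $t$ is odd and, for large $p$, the system contains an additive $(t-1)$-tuple. We give a short proof using only orthogonality of characters and Lagrange interpolation. It removes the hypothesis that $p$ is large, and it shows that the degenerate system $x_1=x_2=x_3$ is the only exception to the first statement.

## 1. The theorem

Let $p$ be a prime, let $t\ge2$, and let $M$ be a $2\times t$ matrix over $\mathbb F_p$ with columns $v_1,\dots,v_t$. The system $Mx=0$ is *linearly generic* if every two columns are linearly independent. It *contains an additive $(t-1)$-tuple* if some vector in its row space is a permutation of $(0,1,-1,\dots,1,-1)$.

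Let $(X_1,\dots,X_t)\in(\mathbb F_p^n)^t$ be a uniformly random solution. For $f:\mathbb F_p^n\to\mathbb R$ put
$$T(f)=\mathbb E\prod_{j=1}^t f(X_j).$$
An *$\alpha$-perturbation* is a function $f:\mathbb F_p^n\to[-\alpha,1-\alpha]$ of mean zero, for any $n\ge 1$. Following [A], the system is:

- *Sidorenko* if $T(\alpha+f)\ge\alpha^t$ for every $\alpha\in[0,1]$ and every $\alpha$-perturbation $f$;
- *locally Sidorenko* if for every $\alpha$ there is $\varepsilon>0$ such that $T(\alpha+\varepsilon f)\ge\alpha^t$ for every $\alpha$-perturbation $f$;
- *weakly locally Sidorenko* if for every $\alpha$ and every $\alpha$-perturbation $f$, we have $T(\alpha+\varepsilon f)\ge\alpha^t$ for all sufficiently small $\varepsilon>0$.

Each property implies the next.

**Theorem.** *Let $p$ be any prime, and let $Mx=0$ be linearly generic.*

**(a)** *If the system is weakly locally Sidorenko, then $t$ is odd and the system contains an additive $(t-1)$-tuple.*

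**(b)** *The system is not locally Sidorenko, and hence not Sidorenko, unless $t=3$ and it is equivalent to $x_1=x_2=x_3$.*

The exception in (b) is not recorded in [A]. It is necessary, because $\mathbb E F^3\ge(\mathbb E F)^3$ for all $F\ge0$.

### Previous work

The Sidorenko property for linear systems was introduced by Saad and Wolf [SW]. Single equations were classified in [SW] and [FPZ]. Kamčev, Liebenau and Morrison [KLM] showed that a system whose shortest equation has odd length is not Sidorenko, which covers generic systems with $t$ even. A short Fourier proof of their result is in [CCLSV, Proposition 3.4].

The difficult case is odd $t\ge5$, posed in [KLM, Conjecture 5.1 and Question 5.3]. Altman settled it by proving the theorem above [A, Theorem 1.1], with the additive tuple obtained only for $p$ large in terms of $t$. I know of no other proof. The later papers [AL] and [DLZ] study the related property of commonness for these systems.

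### What is new

**Part (b).** Altman's proof puts the balanced indicator of the quadric $h\cdot h=0$ in frequency space. It uses Gauss sums to bound the resulting function, and a counting lemma of Gowers and Wolf [GW] for each subsystem of the dual system. It then evaluates an alternating sum and checks, by computation for small $(p,t)$, that the answer is nonzero.

We keep his idea of using a quadric, but take the split quadric $x\cdot y=0$ in physical space. Boundedness is then obvious, and every term in the solution count is a power of a probability. Nothing cancels, so it suffices to exhibit one large term. All four of the steps just listed disappear.

**Part (a).** Altman annihilates the $t$ equations of length $t-1$ one at a time, using two different constructions, and tensors the results. The second construction needs large $p$, a union bound over signed permutations, and a polynomial non-vanishing argument.

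We treat all $t$ equations at once by averaging over a single phase. This works for every $p$. The Fourier support $\{\pm v_j\}$ comes from [A, Proposition 3.2], and random phases come from [FPZ]. The two were combined in [AL, Theorem 3.1] to make $T(f)$ negative, and we use the observation about rank-one maps made there.

## 2. Notation and standard identities

Let $V\le\mathbb F_p^t$ be the kernel of $M$, and let $W=V^\perp$ be its row space. Genericity gives two facts.

- Any $t-2$ coordinates of a solution can be chosen freely, and they determine the other two.
- The sets $W_k=\{w\in W:w_k=0\}$, for $1\le k\le t$, are distinct lines in the plane $W$. In particular $t\le p+1$.

Put
$$T_k(f)=\mathbb E\prod_{j\ne k}f(X_j),\qquad S(f)=\sum_{k=1}^tT_k(f).$$
Any $t-2$ of the $X_j$ are independent and uniform. So if $g$ has mean $\mu$, expanding both products gives, for all real $c$ and $\varepsilon$,
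$$T(c+\varepsilon g)-(c+\varepsilon\mu)^t=c\,\varepsilon^{t-1}\big(S(g)-t\mu^{t-1}\big)+\varepsilon^t\big(T(g)-\mu^t\big).\tag{1}$$

Write $\chi(s)=e^{2\pi is/p}$. Orthogonality of characters says that for $w\in\mathbb F_p^t$,
$$\mathbb E_{y\in V}\,\chi(w\cdot y)=\mathbf 1[w\in W].\tag{2}$$
Hence $\mathbb E\,\chi(\sum_jh_j\cdot X_j)$ is $1$ if the matrix with columns $h_1,\dots,h_t$ has the form $LM$, and is $0$ otherwise. For $f(x)=\sum_h\hat f(h)\chi(h\cdot x)$ it follows that
$$T(f)=\sum_L\prod_{j}\hat f(Lv_j),\qquad T_k(f)=\sum_{L:\,Lv_k=0}\ \prod_{j\ne k}\hat f(Lv_j),\tag{3}$$
where $L$ runs over the $n\times2$ matrices over $\mathbb F_p$.

## 3. Proof of (a)

Suppose the system is weakly locally Sidorenko. Every real function $f$ of mean zero is a positive multiple of a $\frac12$-perturbation. So (1), with $c=\frac12$ and $\varepsilon$ small, shows that every such $f$ satisfies
$$S(f)\ge0,\qquad\text{and if }S(f)=0\text{ then }T(f)\ge0.\tag{4}$$

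First take $n=1$, $\hat f(0)=0$, and $\hat f(h)=-1$ for $h\neq0$. By (3), $S(f)=(-1)^{t-1}t(p-1)$. Hence $t$ is odd.

Now suppose there is no additive $(t-1)$-tuple. Then $p\ne2$, since otherwise the nonzero vector of $W_1$ would give one. So the $2t$ vectors $\pm v_j$ are distinct and nonzero. For a complex number $z$ with $|z|=1$, define a real function of mean zero on $\mathbb F_p^2$ by
$$f_z(x)=\sum_{j=1}^t\big(z\,\chi(v_j\cdot x)+z^{-1}\chi(-v_j\cdot x)\big).$$

Consider a nonzero term of $T_k(f_z)$ in (3). Since $Lv_k=0$, the image of $L$ is a line. By genericity this line contains only one of the pairs $\pm v_r$. Thus $Lv_j=\sigma_jv_r$ for all $j$, where $\sigma_k=0$ and $\sigma_j=\pm1$ for $j\ne k$. Some row of $LM$ is a nonzero multiple of $\sigma$, so $\sigma\in W$.

The term equals $z^{\sigma_1+\dots+\sigma_t}$. Its exponent is a nonzero integer, since otherwise $\sigma$ would give an additive $(t-1)$-tuple.

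Therefore $S(f_z)$ has average zero over the unit circle. It is continuous in $z$ and nonnegative by (4), so it vanishes for every $z$. Now (4) gives $T(f_{-1})\ge0$. But in (3), every nonzero term of $T(f_{-1})$ equals $(-1)^t=-1$, and $L=I$ gives such a term. This contradiction proves (a). ∎

## 4. Proof of (b)

Suppose the system is locally Sidorenko. By (a), $t$ is odd.

### The main case: $t\ge5$

On $\mathbb F_p^m\times\mathbb F_p^m$ define
$$g(x,y)=p\,\mathbf 1[x\cdot y=0]-1=\sum_{s\in\mathbb F_p\setminus\{0\}}\chi(s\,x\cdot y).$$
Its mean is $\mu=(p-1)p^{-m}$. We show that $T(g)$ is much larger than $S(g)$ when $m$ is large.

For $a,x\in\mathbb F_p^t$, write $ax$ for the coordinatewise product. Averaging over $y$ by (2), we have
$$\beta(a):=\mathbb E_{x,y\in V}\,\chi\Big(\sum_ja_jx_jy_j\Big)=\frac{\#\{x\in V:ax\in W\}}{p^{t-2}}\ \ge\ 0.$$
A uniformly random solution in $(\mathbb F_p^{2m})^t$ consists of $2m$ independent uniform elements of $V$, one for each coordinate. Expanding $g$ therefore gives
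$$T(g)=\sum_{a\text{ with no zero entry}}\beta(a)^m,\qquad S(g)=\sum_{a\text{ with exactly one zero entry}}\beta(a)^m.\tag{5}$$

**Every term of $S(g)$ is small.** Let $a_k$ be the only zero entry of $a$. The map $x\mapsto ax$ is injective on $V$, because the other coordinates of $x$ determine $x_k$. If $ax\in W$, then $ax$ lies in the line $W_k$. So at most $p$ vectors $x$ are counted, and $\beta(a)\le p^{3-t}$.

**One term of $T(g)$ is large.** Since $5\le t\le p+1$, the prime $p$ is odd. As $t$ is also odd, $t\le p$. So the lines $W_k$ do not cover $W$, and some $u\in W$ has no zero entry. Extend it to a basis $u,u'$ of $W$. The ratios $\lambda_j=u'_j/u_j$ are distinct by genericity, and
$$W=\{(u_jP(\lambda_j))_{j=1}^t:\ P\text{ a polynomial of degree at most }1\}.$$
Put $a_j=u_j^2\prod_{k\ne j}(\lambda_j-\lambda_k)\neq0$. If $w,w'\in W$ correspond to polynomials $P,Q$, then
$$\sum_j\frac{w_jw'_j}{a_j}=\sum_j\frac{P(\lambda_j)Q(\lambda_j)}{\prod_{k\ne j}(\lambda_j-\lambda_k)}=0.$$
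Indeed, by Lagrange interpolation the middle sum is the coefficient of degree $t-1$ in $PQ$, and $\deg PQ\le2<t-1$. So for each of the $p^2$ vectors $w\in W$, the vector $x=(w_j/a_j)_j$ lies in $W^\perp=V$ and satisfies $ax=w$. Hence $\beta(a)\ge p^{4-t}$.

**Conclusion.** All terms in (5) are nonnegative, so
$$S(g)\le t(p-1)^{t-1}p^{(3-t)m},\qquad T(g)\ge p^{(4-t)m}.\tag{6}$$
The function $f=(\mu-g)/(2p)$ is a $\frac12$-perturbation. Fix any $\varepsilon>0$, and put $\eta=\varepsilon/(2p)$ and $c=\frac12+\eta\mu$. Then $\frac12+\varepsilon f=c-\eta g$ and $0<c\le(1+\varepsilon)/2$. Since $t$ is odd, (1) and (6) give
$$T(\tfrac12+\varepsilon f)-2^{-t}\ \le\ c\,\eta^{t-1}S(g)+\eta^t\mu^t-\eta^tT(g)\ \le\ p^{(3-t)m}\big(C-\eta^tp^m\big),$$
where $C$ depends only on $p,t,\varepsilon$. This is negative for large $m$, which contradicts the local Sidorenko property.

### The degenerate case: $t=3$

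By (a), the system forces two variables to be equal. After reordering, its solutions are $(x,x,\lambda x)$ for some fixed $\lambda\ne0$. Suppose $\lambda\ne1$, and let $f=\mathbf 1_{\{1\}}-\mathbf 1_{\{\lambda\}}$ on $\mathbb F_p$. Then
$$pS(f)=\sum_x\big(f(x)^2+2f(x)f(\lambda x)\big)=-2f(\lambda^2),$$
$$pT(f)=\sum_xf(x)^2f(\lambda x)=f(\lambda^2)-1.$$
Since $\lambda^2\neq\lambda$, the value $f(\lambda^2)$ is $0$ or $1$. Either value contradicts (4). So $\lambda=1$, and the theorem is proved. ∎

## 5. Remarks

Nothing in this section is needed for the theorem.

**An explicit counterexample.** Let $t\ge5$ be odd, and let
$$A=\{(x,y)\in\mathbb F_p^{m}\times\mathbb F_p^{m}:x\cdot y\ne0\},\qquad m=t+1.$$
Since $p\mathbf 1_A=p-1-g$, equations (1) and (6) give
$$p^t\big(T(\mathbf 1_A)-(\mathbb E\mathbf 1_A)^t\big)\le p^{(3-t)m}\big((t+1)(p-1)^t-p^m\big)<0.$$
The last step uses $(t+1)(p-1)<p^2$. So this one set violates the Sidorenko inequality for every linearly generic system in $t$ variables.

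**Arbitrary finite fields.** The setting of [KLM] is an arbitrary finite field $\mathbb F_q$, while [A] treats prime fields. For odd $t\ge5$, part (b) holds over every $\mathbb F_q$. If $t\le q$, the proof of the main case applies with $q$ in place of $p$ and any nontrivial additive character $\chi$.

Otherwise $t=q+1$ and $q\ge4$ is even, so squaring is a field automorphism. In the definition of $g$, replace $x\cdot y$ by $\sum_r x_r^2y_r$. Then $\beta(a)$ is the proportion of $x\in V$ with $ax^2\in W$. The mean of $g$ and the bound on $S(g)$ are unchanged.

For the large term we take $x_j=(w_j/a_j)^{1/2}$. So we need nonzero $a_j$ with $\sum_jw_j(w'_j)^2/a_j=0$ for all $w,w'\in W$. Set $1/a_j=N(v_j)^{(q-4)/2}$, where $N$ is an irreducible binary quadratic form. The sum is then $\sum_jR(v_j)$ for a binary form $R$ of degree $q-1$. The $v_j$ represent all $q+1$ lines of $\mathbb F_q^2$, so
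$$(q-1)\sum_jR(v_j)=\sum_{v\in\mathbb F_q^2}R(v)=0.$$
The last equality holds because $\sum_{s\in\mathbb F_q}s^d=0$ for $0\le d<q-1$.

**Symmetric systems.** The proof of Proposition 3.3 in the arXiv version of [A] asserts that no signed permutation of coordinates other than $\pm I$ preserves $W$. This can fail. For $p\ge5$, the generic system with rows $(1,1,0,1,1)$ and $(-2,-1,1,1,2)$ is preserved by reversing the coordinates and negating the middle one. Section 3 above needs no such assertion and covers these systems too.
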